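\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{implemma}{Imported Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{fullmain}{Theorem~\ref*{thm:main}}
\newtheorem*{fulltop}{Theorem~\ref*{thm:top}}

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sbb}{\bar{\mathbf{S}}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\xb}{\mathbf{x}}
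\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\vb}{\mathbf{v}}

\title{Sublinear Time Eigenvector Approximation\\ via a Second Moment Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the approximation of outlying eigenvectors from a few random columns of a symmetric matrix $\Ab \in [-1,1]^{n \times n}$. Bhattacharjee, Musco, and Rutkowski~\cite{BMR26} analyze an algorithm that multiplies the eigenvectors of a random principal submatrix by the sampled columns. Their main theorem says that with $\tilde O(\log n/\epsilon^4)$ columns it finds, for each eigenvalue $\lambda$ with $|\lambda| \ge \epsilon n$, a unit vector $\vb$ with $\|\Ab\vb - \lambda\vb\|_2 \le \epsilon n$.

We give a short, self-contained proof of this theorem from one scalar variance computation, Markov's inequality, and the Courant--Fischer theorem. The proof does not split $\Ab$ into outlying and middle parts, and it uses no subspace embedding, matrix concentration inequality, or earlier theorem on eigenvalue approximation. It also removes all logarithmic factors: $O(1/(\epsilon^4\delta))$ columns give success probability $1-\delta$.

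As a supplement, we combine the same deterministic lemmas with a standard matrix moment inequality to recover the sharper bound of~\cite{BMR26} for the top eigenvector.
\end{abstract}

\tableofcontents

\section{Introduction}

For a large dense matrix, even one step of the power method may be too expensive, since it reads all $n^2$ entries. When the entries are bounded, the outlying part of the spectrum can be found much faster. The eigenvalues of a small, rescaled, random principal submatrix approximate those of the whole matrix to additive error $\epsilon n$~\cite{BDD24,SW25}. Bhattacharjee, Musco, and Rutkowski~\cite{BMR26} recently showed that the corresponding columns turn the eigenvectors of this submatrix into approximate eigenvectors of the whole matrix.

Their algorithm is very simple, but its analysis is not. It writes $\Ab = \Ab_o + \Ab_m$, separating the outlying from the middle eigenvalues. It then imports a subspace embedding for $\Ab_o$~\cite{SW25}, spectral norm bounds for random submatrices of $\Ab_m$~\cite{Tro08,BDD24}, and the eigenvalue approximation theorem of~\cite{SW25}, each of which rests on matrix concentration. Six further lemmas \cite[Lemmas 1--4, 6, 8]{BMR26}, one of them using a dyadic partition of the spectrum, put the pieces together.

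\subsection{Our contributions}

We show that none of this machinery is needed for the main theorem of~\cite{BMR26}. We keep the algorithm as it is and replace its analysis.

\paragraph{Summary of Contributions.}
\begin{enumerate}
\item \textbf{An elementary proof for all outlying eigenvectors.} We prove the full version of \cite[Theorem 1]{BMR26}, including the matching of eigenvalues with signs and multiplicities (Theorem~\ref{thm:main}). The proof consists of three short lemmas, two of them deterministic. As a by-product, the expected number of columns improves from
\[
O\Big(\frac{\log n}{\epsilon^4\delta}\log^3\frac{1}{\epsilon\delta}\Big) \qquad\text{to}\qquad O\Big(\frac{1}{\epsilon^4\delta}\Big).
\]
\item \textbf{The top eigenvector.} By changing only the probabilistic lemma, we obtain the guarantee of \cite[Theorem 2]{BMR26} with $O(\log n/(\epsilon^2\delta))$ columns, saving a factor $\log^5\frac{1}{\epsilon\delta}$ (Theorem~\ref{thm:top}). This supplement does use a matrix moment inequality. The proof of Theorem~\ref{thm:main} does not depend on it.
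\end{enumerate}
We do not treat the other results of~\cite{BMR26}, on non-uniform sampling, Nystr\"om approximation, and lower bounds.

\subsection{Related Work}

Apart from~\cite{BMR26}, the closest work is that of Menand and Waingarten~\cite{MW26}, who independently studied essentially the same algorithm. They bound the Rayleigh quotient for the largest eigenvalue, with a sample size independent of $n$, building on the subspace embeddings of~\cite{SW25}. For eigenvalues alone, $\tilde O(1/\epsilon^2)$ samples suffice~\cite{SW25}. Menand, Waingarten, and Woodruff~\cite{MWW26} recently sharpened that analysis for squared norm sampling, again through the outlying/middle split. That such methods should reduce the logarithmic factors for eigenvectors was anticipated in~\cite{BMR26,MWW26}. Our eigenvalue bound needs $O(1/\epsilon^4)$ samples, so it is weaker than that of~\cite{SW25}, but it is enough for Theorem~\ref{thm:main}.

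Our tools are classical. Bounding the Frobenius error of a sampled matrix product by a variance computation goes back to Frieze, Kannan, and Vempala~\cite{FKV04} and Drineas, Kannan, and Mahoney~\cite{DKM06}. They sample rows and columns in two separate rounds and lift singular vectors of the resulting submatrix, which does not reveal the signs of eigenvalues. For a principal submatrix, the lift is the Nystr\"om extension~\cite{WS00}. Hilbert--Schmidt estimates for sampled kernels appear in~\cite{KG00}, with a spectral truncation, and in~\cite{RBD10}, for positive semidefinite kernels. Finally, Lemma~\ref{lem:eigval} is in the spirit of Kahan's theorem~\cite{Kah67}, which locates eigenvalues from the residual of a well-conditioned basis.

\section{Technical Overview}\label{sec:overview}

Throughout, $\Ab \in \R^{n\times n}$ is symmetric and $\|\Ab\|_\infty = \max_{i,j}|\Ab_{ij}| \le 1$. We analyze Algorithm~\ref{alg:eigvec}, which is Algorithm 1 of~\cite{BMR26}. If $s \ge n$, it is understood to keep every column without rescaling.

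\begin{algorithm}[ht]
\caption{Lifting the Eigenvectors of a Random Principal Submatrix~\cite{BMR26}}
\label{alg:eigvec}
\begin{algorithmic}[1]
\State {\bfseries Input:} the matrix $\Ab$, an error parameter $\epsilon \in (0,1)$, and a sample size $s$.
\State Put each $i \in [n]$ in a set $S$ independently with probability $s/n$. Let $\Sbb \in \R^{n \times |S|}$ have the columns $\sqrt{n/s}\,\bv e_i$ for $i \in S$.
\State Find an orthonormal eigenbasis of $\Sbb^T\Ab\Sbb$.
\State {\bfseries Return:} the pair $\big(\tilde\lambda,\ \Ab\Sbb\xb/\|\Ab\Sbb\xb\|_2\big)$ for each basis vector $\xb$ whose eigenvalue has $|\tilde\lambda| \ge \epsilon n/2$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Informal]\label{thm:main}
With $s = O(1/(\epsilon^4\delta))$ and probability at least $1-\delta$, each eigenvalue $\lambda$ of $\Ab$ with $|\lambda| \ge \epsilon n$ is matched to its own output pair $(\tilde\lambda, \vb)$ of Algorithm~\ref{alg:eigvec}, and
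\begin{equation}\label{eq:goal}
|\lambda - \tilde\lambda| \le \epsilon n, \qquad \|\Ab\vb - \lambda\vb\|_2 \le \epsilon n.
\end{equation}
\end{theorem}

\begin{theorem}[Informal]\label{thm:top}
For those eigenvalues that also have $|\lambda| \ge \|\Ab\|_2/2$, the same holds with $s = O(\log n/(\epsilon^2\delta))$.
\end{theorem}

\paragraph{Proof Sketch.}
Let $\Cb = \Ab\Sbb$ and $\Wb = \Sbb^T\Ab\Sbb$. Everything follows from three approximate identities:
\[
\Cb\Cb^T \approx \Ab^2, \qquad \Ab\Cb \approx \Cb\Wb, \qquad \Cb^T\Cb \approx \Wb^2 .
\]
The outer two are of the kind used in~\cite{FKV04,DKM06}, and \cite[Lemma 1]{BMR26} proves the last one with $\Ab_o$ in place of $\Ab$. The middle one carries the signs. We make two observations.

First, all three hold for $\Ab$ itself, with no truncation. Their errors are the blocks of a single matrix, whose Frobenius norm is $O(n^2/\sqrt s)$ by a variance computation. Hence, if $\xb$ is a unit vector with $\Wb\xb = \mu\xb$, then $\Ab\Cb\xb \approx \mu\Cb\xb$ and $\|\Cb\xb\|_2 \approx |\mu|$. The residual of the normalized vector is $O(n^2/(|\mu|\sqrt s))$, which is $O(\epsilon n)$ for $|\mu| \ge \epsilon n/2$ and $s \approx 1/\epsilon^4$.

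Second, the identities are unchanged when we exchange $\Ab$ with $\Wb$ and $\Cb$ with $\Cb^T$. Multiplying the top $k$ eigenvectors of $\Wb$ by $\Cb$ gives a test subspace showing that $\lambda_k(\Ab)$ is not much smaller than $\lambda_k(\Wb)$, provided the latter is large. The symmetry then gives the reverse inequality. This replaces the eigenvalue approximation theorem.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states Theorem~\ref{thm:main} in full and proves it. Section~\ref{sec:top} does the same for Theorem~\ref{thm:top}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_2$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. The eigenvalues of a symmetric matrix $\bv M$ are $\lambda_1(\bv M) \ge \lambda_2(\bv M) \ge \cdots$. To compare matrices of different sizes, we set $\lambda_k^+(\bv M) = \lambda_k(\bv M)$ if $\bv M$ has at least $k$ positive eigenvalues, and $\lambda_k^+(\bv M) = 0$ otherwise. We use the Courant--Fischer theorem in the following form: if $\yb^T\bv M\yb \ge \theta\|\yb\|_2^2$ on some $k$-dimensional subspace, then $\lambda_k(\bv M) \ge \theta$.

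The matrix $\Db = \Sbb\Sbb^T$ is diagonal. For $s \le n$, its diagonal entries $d_1,\dots,d_n$ are independent, and $d_i$ is $n/s$ with probability $s/n$ and $0$ otherwise. Thus
\begin{equation}\label{eq:d}
\E[d_i] = 1, \qquad \mathrm{Var}(d_i) \le n/s, \qquad |d_i - 1| \le n/s.
\end{equation}

\begin{definition}\label{def:eta}
Let $\Cb = \Ab\Sbb$ and $\Wb = \Sbb^T\Ab\Sbb$. Let $\Del = \Ab(\Db - \Ib)\Ab$ and $\Tb = [\,\Ib \mid \Sbb\,] \in \R^{n \times (n+|S|)}$. The \emph{sampling error} is $\eta = \|\Tb^T\Del\Tb\|_2$.
\end{definition}

\section{Analysis of the Random Submatrix-Based Algorithm}\label{sec:main}

\subsection{Approximate Submatrix Products}

Multiplying out Definition~\ref{def:eta} gives
\[
\Tb^T\Del\Tb = \begin{bmatrix} \Cb\Cb^T - \Ab^2 & \Cb\Wb - \Ab\Cb \\ (\Cb\Wb - \Ab\Cb)^T & \Wb^2 - \Cb^T\Cb \end{bmatrix},
\]
and therefore
\begin{equation}\label{eq:three}
\|\Cb\Cb^T - \Ab^2\|_2 \le \eta, \qquad \|\Ab\Cb - \Cb\Wb\|_2 \le \eta, \qquad \|\Cb^T\Cb - \Wb^2\|_2 \le \eta .
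\end{equation}
The next lemma is the only probabilistic estimate in the proof.

\begin{lemma}\label{lem:moment}
If $4 \le s \le n$, then $\E[\eta^2] \le 9n^4/s$.
\end{lemma}
\begin{proof}
Since $\Tb\Tb^T = \Ib + \Db$, we have
\[
\eta^2 \le \|\Tb^T\Del\Tb\|_F^2 = \sum_{j,k}(1+d_j)(1+d_k)\,\Del_{jk}^2, \qquad\text{where}\quad \Del_{jk} = \sum_{i}(d_i - 1)\Ab_{ij}\Ab_{ik}.
\]
Fix $j$ and $k$, possibly equal, and condition on $d_j$ and $d_k$. By~\eqref{eq:d}, the terms of $\Del_{jk}$ with $i \in \{j,k\}$ sum to a constant of magnitude at most $2n/s$. The other terms are independent, with mean zero and variance at most $n/s$ each. Hence
\begin{equation}\label{eq:entry}
\E[\Del_{jk}^2 \mid d_j, d_k] \le \frac{4n^2}{s^2} + \frac{n^2}{s} \le \frac{2n^2}{s}.
\end{equation}
The sum $t = \sum_j (1+d_j)$ has mean $2n$ and variance at most $n^2/s \le n^2/4$. So
\[
\E[\eta^2] \le \frac{2n^2}{s}\,\E[t^2] \le \frac{2n^2}{s}\cdot\frac{17n^2}{4} \le \frac{9n^4}{s}. \qedhere
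\]
\end{proof}

\subsection{Bounding the Lifted Vectors and the Eigenvalues}

The next two lemmas use nothing about the symmetric matrices $\Ab, \Wb$ and the matrix $\Cb$ except~\eqref{eq:three}. In both, $\tau > 0$ is any number with $\eta \le \tau^2/4$.

\begin{lemma}\label{lem:lift}
Let $\xb$ be a unit vector with $\Wb\xb = \mu\xb$ and $|\mu| \ge \tau$. Then $\frac34\mu^2 \le \|\Cb\xb\|_2^2 \le \frac54\mu^2$, and $\vb = \Cb\xb/\|\Cb\xb\|_2$ satisfies $\|\Ab\vb - \mu\vb\|_2 \le 2\eta/\tau$.
\end{lemma}
\begin{proof}
We have $\big|\|\Cb\xb\|_2^2 - \mu^2\big| = |\xb^T(\Cb^T\Cb - \Wb^2)\xb| \le \eta \le \mu^2/4$. In particular $\|\Cb\xb\|_2 \ge \tau/2$. Also, $\|\Ab\Cb\xb - \mu\Cb\xb\|_2 = \|(\Ab\Cb - \Cb\Wb)\xb\|_2 \le \eta$. Now divide by $\|\Cb\xb\|_2$.
\end{proof}

\begin{lemma}\label{lem:eigval}
If $\lambda_k^+(\Ab) \ge \tau$ or $\lambda_k^+(\Wb) \ge \tau$, then $|\lambda_k^+(\Ab) - \lambda_k^+(\Wb)| \le 3\eta/\tau$.
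\end{lemma}
\begin{proof}
Replacing $(\Ab, \Cb, \Wb)$ by $(\Wb, \Cb^T, \Ab)$ preserves~\eqref{eq:three}. So we may assume that $\mu = \lambda_k^+(\Wb)$ is the larger of the two numbers, and then $\mu \ge \tau$.

Let $V$ be the span of the top $k$ eigenvectors of $\Wb$. Take any nonzero $\xb \in V$, scaled so that $\|\Wb\xb\|_2 = 1$, and set $\yb = \Cb\xb$ and $\zb = (\Wb - \mu\Ib)\xb$. All eigenvalues of $\Wb$ on $V$ are at least $\mu$, so
\[
\|\xb\|_2 \le 1/\tau, \qquad \|\zb\|_2 \le 1, \qquad \xb^T\Wb^2\zb \ge 0 .
\]
By~\eqref{eq:three}, $\|\yb\|_2^2 \ge \|\Wb\xb\|_2^2 - \eta\|\xb\|_2^2 \ge 3/4$. Thus $\Cb$ is injective on $V$, and $\Cb V$ has dimension $k$. Since $(\Ab - \mu\Ib)\yb = (\Ab\Cb - \Cb\Wb)\xb + \Cb\zb$, we get
\begin{align*}
\yb^T(\Ab - \mu\Ib)\yb &= \yb^T(\Ab\Cb - \Cb\Wb)\xb + \xb^T(\Cb^T\Cb - \Wb^2)\zb + \xb^T\Wb^2\zb \\
&\ge -\frac{\eta}{\tau}\big(\|\yb\|_2 + 1\big) \;\ge\; -\frac{3\eta}{\tau}\|\yb\|_2^2,
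\end{align*}
where the last step uses $\|\yb\|_2^2 \ge 3/4$. Courant--Fischer on $\Cb V$ gives $\lambda_k^+(\Ab) \ge \lambda_k(\Ab) \ge \mu - 3\eta/\tau$.
\end{proof}

\subsection{Eigenvector Approximation Using Uniform Sampling}

We can now prove the main theorem in full. It holds for every $s$ above the stated bound, and so in particular for the sample size $\frac{c\log n}{\epsilon^4\delta}\log^3\frac{1}{\epsilon\delta}$ of \cite[Theorem 1]{BMR26} (where, as usual, $c$ is large and logarithmic factors are at least $1$).

\begin{fullmain}
Let $\Ab \in \R^{n\times n}$ be symmetric with $\|\Ab\|_\infty \le 1$. Given $\epsilon, \delta \in (0,1)$, run Algorithm~\ref{alg:eigvec} with any $s \ge 2304/(\epsilon^4\delta)$, so that it reads $\min(s,n)$ columns in expectation. Suppose that it returns $m_+$ pairs with $\tilde\lambda > 0$ and $m_-$ pairs with $\tilde\lambda < 0$. Then the following hold with probability at least $1-\delta$.
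\begin{enumerate}
\item The output pairs can be matched bijectively to the eigenvalues
\[
\lambda_1(\Ab), \dots, \lambda_{m_+}(\Ab), \quad \lambda_{n-m_-+1}(\Ab), \dots, \lambda_n(\Ab)
\]
so that each pair $(\tilde\lambda, \vb)$ and its eigenvalue $\lambda$ satisfy $|\lambda - \tilde\lambda| \le \epsilon n$ and $\|\Ab\vb - \lambda\vb\|_2 \le \epsilon n$.
\item All unmatched eigenvalues of $\Ab$ lie in $(-\epsilon n, \epsilon n)$.
\end{enumerate}
\end{fullmain}
\begin{proof}
Let $\tau = \epsilon n/2$ be the threshold of the algorithm. If $s \ge n$, then $\Db = \Ib$ and $\eta = 0$. Otherwise, by Lemma~\ref{lem:moment} and Markov's inequality,
\[
\Pr[\eta > \tau^2/4] \le \frac{9n^4}{s}\cdot\frac{16}{\tau^4} = \frac{2304}{\epsilon^4 s} \le \delta .
\]
Assume from now on that $\eta \le \tau^2/4$.

\emph{The two bounds.} For $k \le m_+$, the $k$-th output pair from the top has $\tilde\lambda = \lambda_k^+(\Wb) \ge \tau$. By Lemma~\ref{lem:eigval}, $\lambda = \lambda_k^+(\Ab)$ satisfies $|\lambda - \tilde\lambda| \le 3\tau/4 \le \epsilon n$. In particular $\lambda > 0$, so $\lambda = \lambda_k(\Ab)$, and we match the pair to this eigenvalue. By Lemma~\ref{lem:lift}, $\vb$ is well defined and
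\begin{equation}\label{eq:final}
\|\Ab\vb - \lambda\vb\|_2 \le \|\Ab\vb - \tilde\lambda\vb\|_2 + |\lambda - \tilde\lambda| \le \frac{\tau}{2} + \frac{3\tau}{4} = \frac58\,\epsilon n .
\end{equation}

\emph{All large eigenvalues are matched.} If $\lambda_k(\Ab) \ge \epsilon n = 2\tau$, then Lemma~\ref{lem:eigval} gives $\lambda_k^+(\Wb) \ge 2\tau - 3\tau/4 \ge \tau$, so $k \le m_+$.

\emph{Negative eigenvalues.} Replacing $\Ab$ by $-\Ab$ negates $\Cb$ and $\Wb$ and leaves $\eta$ unchanged, so the same argument applies on the same event. Positive outputs are matched to positive eigenvalues and negative outputs to negative ones, so no eigenvalue is used twice.
\end{proof}

\paragraph{Fast Computation of Entries.}
As in \cite[Corollary 1]{BMR26} and~\cite{MW26}, normalizing by $|\tilde\lambda|$ avoids reading whole columns.

\begin{corollary}
Theorem~\ref{thm:main} remains true if each $\vb$ is replaced by $\vb' = \Ab\Sbb\xb/|\tilde\lambda|$, and on the same event $\frac34 \le \|\vb'\|_2^2 \le \frac54$. Once the $|S| \times |S|$ submatrix has been diagonalized, any entry of $\vb'$ can be computed from $|S|$ entries of $\Ab$.
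\end{corollary}
\begin{proof}
The norm bound is in Lemma~\ref{lem:lift}. By~\eqref{eq:final}, the residual of $\vb'$ is at most $\frac{\sqrt5}{2}\cdot\frac58\epsilon n \le \epsilon n$. Given $\xb$, the $j$-th entry of $\Ab\Sbb\xb$ involves only the entries $\Ab_{ji}$ with $i \in S$.
\end{proof}

\section{Improved Bound for the Top Eigenvector}\label{sec:top}

Lemmas~\ref{lem:lift} and~\ref{lem:eigval} also give Theorem~\ref{thm:top}, once we bound $\eta$ without passing to the Frobenius norm. In this section $n \ge 2$, and $\lesssim$ hides absolute constants. We use the second moment form of the matrix Bernstein inequality.

\begin{implemma}[From Theorem I of~\cite{Tro16}]\label{lem:tropp}
Let $\bv X_1, \dots, \bv X_m$ be independent, symmetric, mean zero, $n\times n$ random matrices with $\|\bv X_i\|_2 \le L$. Then
\[
\E\Big\|\sum_i \bv X_i\Big\|_2^2 \lesssim \Big\|\sum_i \E[\bv X_i^2]\Big\|_2\log n + L^2\log^2 n .
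\]
\end{implemma}

The proof of the next lemma follows a standard pattern for random submatrices~\cite{RV07,Tro08}: decouple by a random partition~\cite{BT87}, and then bound the error in terms of itself~\cite{Rud99}.

\begin{lemma}\label{lem:spectral}
Let $4 \le s \le n$ and $\rho = n\sqrt{(\log n)/s}$. Then $f = (\E[\eta^2])^{1/2}$ satisfies $f \lesssim \rho\|\Ab\|_2 + \rho^2$.
\end{lemma}
\begin{proof}
Let $\Gb = (\Ib + \Db)^{1/2}$. Since $\Gb^{-1}\Tb$ has orthonormal rows, $\eta = \|\Gb\Del\Gb\|_2$. Recall that $t = \sum_j(1+d_j)$ has $\E[t^2] \lesssim n^2$.

\emph{Repeated indices.} Let $\Del'$ have zero diagonal and entries $\Del'_{jk} = \sum_{i \notin \{j,k\}}(d_i - 1)\Ab_{ij}\Ab_{ik}$ for $j \ne k$. The off-diagonal entries of $\Del - \Del'$ have magnitude at most $2n/s$. For the diagonal entries we use~\eqref{eq:entry} and $\E[(1+d_j)^2] \le 4n/s$. This gives
\begin{equation}\label{eq:repeat}
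\E\|\Gb(\Del - \Del')\Gb\|_F^2 \le \frac{4n^2}{s^2}\,\E[t^2] + n\cdot\frac{4n}{s}\cdot\frac{2n^2}{s} \lesssim \rho^4 .
\end{equation}

\emph{Decoupling.} Let $J$ be a uniformly random subset of $[n]$, independent of $\Db$. Let $\bv b_i$ be the $i$-th column of $\Gb\Ab$ with its coordinates outside $J$ set to zero, and let
\[
\bv Z = \sum_{i \notin J}(d_i - 1)\,\bv b_i\bv b_i^T .
\]
For $j \ne k$, the event $\{j, k \in J,\ i \notin J\}$ has probability $1/8$ if $i \notin \{j,k\}$ and $0$ otherwise. So $\Gb\Del'\Gb$ is the off-diagonal part of $8\,\E_J[\bv Z]$. Deleting the diagonal at most doubles the spectral norm, so Jensen's inequality gives $\E\|\Gb\Del'\Gb\|_2^2 \le 256\,\E\|\bv Z\|_2^2$.

\emph{Bounding $\bv Z$.} Condition on $J$ and on $(d_j)_{j \in J}$. This fixes the $\bv b_i$, and the summands of $\bv Z$ are then independent with mean zero. Let $\beta = \max_i\|\bv b_i\|_2^2$ and $\sigma = \|\sum_i \bv b_i\bv b_i^T\|_2$. By~\eqref{eq:d} and Imported Lemma~\ref{lem:tropp}, the conditional expectation of $\|\bv Z\|_2^2$ is $\lesssim \rho^2\beta\sigma/n + \rho^4\beta^2/n^2$. For every outcome we have $\beta \le t$ and
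\[
\sigma \le \|\Gb\Ab\|_2^2 = \|2\Ab^2 + \Del\|_2 \le 2\|\Ab\|_2^2 + \eta .
\]
Taking expectations and using Cauchy--Schwarz, $\E\|\bv Z\|_2^2 \lesssim \rho^2(\|\Ab\|_2^2 + f) + \rho^4$. Together with~\eqref{eq:repeat}, this yields $f^2 \lesssim \rho^2\|\Ab\|_2^2 + \rho^2 f + \rho^4$. Since $f$ is finite, solving this quadratic inequality proves the lemma.
\end{proof}

The theorem below covers each extreme eigenvalue of magnitude at least $\|\Ab\|_2/2$ whenever $\|\Ab\|_2 \ge 2\epsilon n$. This is the nontrivial case of \cite[Theorem 2]{BMR26}, since otherwise every unit vector has residual at most $4\epsilon n$.

\begin{fulltop}
Let $\Ab \in \R^{n\times n}$ be symmetric with $\|\Ab\|_\infty \le 1$, let $\epsilon, \delta \in (0,1)$, and put $\ell = \max(\epsilon n, \|\Ab\|_2/2)$. Run Algorithm~\ref{alg:eigvec} with $s \ge c\log n/(\epsilon^2\delta)$, where $c$ is a large enough absolute constant. With probability at least $1-\delta$, for every $k$ with $\lambda = \lambda_k(\Ab) \ge \ell$, the algorithm returns at least $k$ pairs with $\tilde\lambda > 0$, and the $k$-th from the top satisfies~\eqref{eq:goal}. On the same event, the symmetric statement holds for the eigenvalues $\lambda \le -\ell$.
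\end{fulltop}
\begin{proof}
If $s \ge n$, then $\eta = 0$. Otherwise $\rho \le \epsilon n\sqrt{\delta/c}$, so Lemma~\ref{lem:spectral} gives $f \lesssim \epsilon n\ell\sqrt{\delta/c}$. For large $c$, Markov's inequality applied to $\eta^2$ shows that $\eta \le \epsilon n\ell/16$ with probability at least $1-\delta$.

On this event, $\tau = \ell/2$ satisfies $\eta \le \tau^2/4$ and $\eta/\tau \le \epsilon n/8$. By Lemma~\ref{lem:eigval}, $\tilde\lambda = \lambda_k^+(\Wb)$ is within $3\epsilon n/8$ of $\lambda$. Hence $\tilde\lambda \ge \tau \ge \epsilon n/2$, and the top $k$ pairs are returned. Lemma~\ref{lem:lift} then gives $\|\Ab\vb - \lambda\vb\|_2 \le 2\epsilon n/8 + 3\epsilon n/8 \le \epsilon n$. For negative eigenvalues, replace $\Ab$ by $-\Ab$.
\end{proof}

\paragraph{Statement on AI Use.} This paper, including its proofs, was written by a language model.

\end{document}
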